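\documentclass[10pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathsf P}
\newcommand{\pp}{\mathsf p}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\delta}
\newcommand{\pa}{\partial}

\title{\bf The resonant boundary $Q$-curvature problem\\ and the free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact four-manifold with boundary whose total curvature is a positive
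multiple of $4\pi^2$, Ahmedou, Kallel and Ndiaye gave a Morse-theoretic
criterion for a positive function to be the $Q$-curvature of a conformal metric
with zero $T$-curvature and minimal boundary. We give a short proof, with no
sign condition on the Paneitz operator. We lower the mass slightly and work with
the free energy of the conformal volume. Dilating this measure yields the
quantization of blow up. It also reduces the homology of the very negative
sublevels to the Vietoris--Begle theorem. The bubbling solutions are counted,
with their indices, from an expansion of the energy alone. We also recover the
homology of the boundary-weighted barycenters.

\medskip\noindent{\bf AMS subject classification:} 53C21, 58E05, 35B44, 55R80.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

The Paneitz operator $P^4_g$ and the curvature $Q_g$ of a four-manifold have
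boundary companions $P^3_g$ and $T_g$, found by Chang and Qing \cite{CQ}. Let
$(M,g)$ be compact and connected with $\pa M\neq\emptyset$. After a conformal
change we may suppose that the mean curvature $H_g$ vanishes. Given a smooth
function $K>0$, the metric $e^{2u}g$ has $Q$-curvature $K$, zero $T$-curvature
and minimal boundary exactly when
\begin{equation}\label{bvp}
P^4_gu+2Q_g=2Ke^{4u}\ \text{ in }\mathring M,\qquad
P^3_gu+T_g=0,\quad \pa_nu=0\ \text{ on }\pa M,
\end{equation}
where $n$ is the inward normal. The problem is variational: if $L_g$ is the second
fundamental form and $\pa_nu=\pa_nv=0$, then
$\int_M vP^4_gu+2\oint_{\pa M}vP^3_gu$ is the symmetric form
\[
\langle P^{4,3}_gu,v\rangle=\int_M\Big(\Delta u\,\Delta v+\tfrac23R_g\nabla u\cdot\nabla v
-2Ric_g(\nabla u,\nabla v)\Big)-2\oint_{\pa M}L_g(\nabla u,\nabla v).
\]
Suppose that its kernel consists of the constants, and put
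$\kappa=\int_MQ_g+\oint_{\pa M}T_g$. The existence theory for
$\kappa<4\pi^2$ and $P^{4,3}_g\ge0$ goes back to \cite{CQ}. Ndiaye \cite{N}
extended it to all $\kappa\notin4\pi^2\mathbb N^*$ by the method of Djadli and
Malchiodi \cite{DM}. This paper concerns the resonant case, studied by Ahmedou,
Kallel and Ndiaye \cite{AKN}. Our standing assumptions are
\begin{equation}\label{standing}
H_g=0,\qquad \ker P^{4,3}_g=\R,\qquad \kappa=4\pi^2k\ \text{ with }k\in\mathbb N^*.
\end{equation}

We recall the objects of \cite{AKN}. Write
$\bar v=\kappa^{-1}(\int_MQ_gv+\oint_{\pa M}T_gv)$. The Green's function $G$ is
defined under the Neumann condition by
$\langle P^{4,3}_gG(a,\cdot),v\rangle=16\pi^2(v(a)-\bar v)$ and
$\overline{G(a,\cdot)}=0$. Give a point the weight $m(a)=2$ if $a\in\mathring M$
and $m(a)=1$ if $a\in\pa M$. For $a\in\mathring M$ let $g_a=e^{2u_a}g$ be a
conformal normal metric; we only use $u_a=O(d(a,\cdot)^2)$ and $Ric_{g_a}(a)=0$.
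For $a\in\pa M$ let $g_a=g$. The regular part of $G$ is
$H(a,x)=G(a,x)+\frac4{m(a)}\ln d_{g_a}(a,x)$.

A \emph{configuration} is a set $A$ of $p$ interior points $a_1,\dots,a_p$ and
$q$ boundary points $a_{p+1},\dots,a_{p+q}$. We put $m_i=m(a_i)$ and call $2p+q$
the weight of $A$. For configurations of weight $k$, set
\begin{align*}
\cF_{p,q}(A)&=\frac12\sum_im_i\Big(\ln K(a_i)+m_iH(a_i,a_i)+\sum_{j\ne i}m_jG(a_i,a_j)\Big),\\
\cF_i^A(x)&=K(x)\exp\Big(2m_iH(a_i,x)+2\sum_{j\neq i}m_jG(a_j,x)\Big),\\
\cL_K(A)&=\begin{cases}
\sum_{i}\big[(\cF_i^A)^{1/4}(\Delta_g-\frac16R_g)(\cF_i^A)^{1/4}\big](a_i)&\text{if }q=0,\\[2pt]
\sum_{i>p}\cF_i^A(a_i)^{1/4}\,\pa_n\ln K(a_i)&\text{if }q>0.
\end{cases}
\end{align*}
Condition $(ND)$ requires each $\cF_{p,q}$ to be a Morse function at whose
critical points $\cL_K\ne0$. Let $\cF_\infty$ be the set of all critical
configurations with $\cL_K<0$, and put
\[
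i_\infty(A)=5p+4q-1-\mathrm{Morse}(\cF_{p,q},A),\qquad
\mathfrak m_i=\#\{A\in\cF_\infty:i_\infty(A)=i\}.
\]
The space $B_l^\pa$ of \emph{boundary-weighted barycenters} consists of the
probability measures supported on a configuration of weight at most $l$. The
usual space $B_l(X)$ consists of those supported on at most $l$ points of $X$.
Both carry the weak topology and are empty for $l=0$. We write
\[
\pp(X)=\sum_{i\ge0}\dim\tilde H_{i-1}(X;\Z_2)\,t^i,\qquad \pp(\emptyset)=1,\qquad
\pp(B^\pa_{k-1})=\sum_ib_it^i .
\]

\begin{thm}\label{main}
Assume \eqref{standing} and $(ND)$. If \eqref{bvp} has no solution, then
$\cF_\infty$ is finite and there are integers $n_i\ge0$, with
$n_{-1}=n_{4k-1}=0$, such that
\begin{equation}\label{system}
\mathfrak m_i=b_i+n_i+n_{i-1},\qquad i=0,\dots,4k-1 .
\end{equation}
\end{thm}

Taking alternating sums gives criteria of Poincar\'e--Hopf type.

\begin{cor}
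Assume \eqref{standing} and $(ND)$. Then \eqref{bvp} is solvable if
$\sum_{A\in\cF_\infty}(-1)^{i_\infty(A)}\ne1-\chi(B_{k-1}^\pa)$. It is also
solvable if, for some $l$, $\mathfrak m_l=0$ and
$\sum_{i<l}(-1)^i(\mathfrak m_i-b_i)\ne0$.
\end{cor}

\begin{rem}
Theorem \ref{main} is \cite[Theorem 1.1]{AKN} for $k=1$ and
\cite[Theorem 1.4]{AKN} for $k\ge2$, with two points made explicit. First,
configurations are unordered, since relabelling bubbles does not change their
sum. Second, the system printed in \cite{AKN} has $b_1=0$, because
$B^\pa_{k-1}$ is treated there as connected. This is correct unless $k=2$ and
$\pa M$ is disconnected. In that case the exact sequence and the Euler identity
used in \cite{AKN} both require $b_1=\#\pi_0(\pa M)-1$, as in the
two-dimensional result \cite{AHWZ}. We prove the statement with this term and
make no claim about the system without it.
\end{rem}

The numbers $b_i$ are given by \cite[Theorem 5.12]{AKN}, see also \cite{AK}. We
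reprove that result in the following form, which holds with coefficients in any field.

\begin{thm}\label{homology}
$\displaystyle\pp(B_l^\pa)=\sum_{2p+q=l}\pp\big(B_p(M/\pa M)\big)\,\pp\big(B_q(\pa M)\big)$.
\end{thm}

The argument of \cite{AKN} uses sharp pointwise blow up estimates, expansions of
the gradient, and a pseudogradient near infinity. It takes the quantization and
the topology of the very negative sublevels from \cite{N}. The recent treatments
of closed four-manifolds \cite{AN} and of surfaces with boundary \cite{AHWZ} also
construct descending flows near infinity, and they determine the homotopy type of
these sublevels. An unpublished manuscript on the boundary problem is cited in
\cite{AN}; we have not seen it.

We use none of these results, and no sharp or improved Adams inequality. We
replace $k$ by a slightly smaller mass, count all solutions, and apply ordinary
Morse theory. Two devices keep this short. First, an exact identity writes the
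reduced functional as the free energy of a sum of bubbles plus a remainder with
bounded derivatives of all orders. Interpolation then supplies every derivative
estimate. Second, the very negative sublevels are studied \emph{locally} over the
compact space of measures. There a single contracting vector field suffices, and
no test functions or retractions onto barycenters are needed. This gives only
their homology, which is all that the theorem requires.

Several ingredients are borrowed. Counting the bubbling solutions of a perturbed
problem is the strategy of \cite{CL,MM}; moving coordinates serve a similar
purpose in \cite{CCD}. The free energy comes from \cite{CLMP}, and it is used to
compare sublevels in \cite{AHWZ2}. Our quantization argument is the
symmetrization method of \cite{OS}. The deformation is a version of Lucia's
\cite{Lu}, and Morse inequalities with barycenters go back to Malchiodi
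\cite{Ma}. The only nonlinear result that we quote is Lin's classification
\cite{Lin}.

Section 2 describes the Green's function and the bubbles. Section 3 treats blow
up and deformation, Section 4 the count of solutions, and Section 5 the topology.
Theorem \ref{main} is proved in Section 6. The appendix proves the expansions
used in Section 4.

\section{Notation and preliminaries}

Throughout, $\alpha\in(0,1)$ is arbitrary, and $O(\d^{j-})$ means
$O(\d^{j-\gamma})$ for every $\gamma>0$. Densities with respect to $dV_g$ are
identified with measures, $[a]$ is the Dirac mass at $a$, and
$G\mu=\int G(\cdot,y)\,d\mu(y)$.

\subsection{The Green's function}

The \emph{chart at $a$} is a normal chart of $g_a$ if $a\in\mathring M$. If
$a\in\pa M$, it is a Fermi chart $(x',x_4)$ built on normal coordinates of
$\pa M$. Locally these charts can be chosen smoothly in $a$, within $\mathring M$
or within $\pa M$. With $y^*=(y',-y_4)$, the corresponding flat kernels are
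\[
\Gamma(x,y)=-2\ln|x-y|,\qquad\text{respectively}\qquad
\Gamma(x,y)=-2\ln|x-y|-2\ln|x-y^*|.
\]
The function $G$ is symmetric and smooth off the diagonal. Let $D(x,y)$ be smooth,
symmetric and positive off the diagonal, and equal near it to the squared
distance in an extension of $(M,g)$. Let $h$ be smooth, positive in $\mathring M$,
and equal to $d(\cdot,\pa M)$ near $\pa M$. Put
\[
D^*(x,y)=D(x,y)+4h(x)h(y),\qquad \Omega=G+\ln(DD^*).
\]
Note that $D^*$ is comparable to the squared distance from
$\Sigma=\{(a,a):a\in\pa M\}$.

\begin{lem}\label{green}
Let $\psi_z$ be a smooth family of diffeomorphisms of $M$. Then
$z\mapsto\Omega(\psi_z\cdot,\psi_z\cdot)$ is smooth with values in
$C^\alpha(M\times M)$. The $z$-derivatives of positive order of
$\ln(DD^*)(\psi_zx,\psi_zy)$ are bounded in $(x,y)$.
\end{lem}

\begin{proof}
Pulling back by $\psi_z\times\psi_z$ and differentiating in $z$ do not lower the
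order of vanishing of a smooth function along the diagonal or along $\Sigma$.
This proves the second claim.

Fix $y\in\mathring M$ and differentiate in $x$. A derivative of order $j$ of
$\ln D$ has the form $N/D^j$, where $N$ is smooth and vanishes to order $j$ on
the diagonal. The same holds for $D^*$ and $\Sigma$. In a boundary chart the
leading Taylor terms of $D$ and $D^*$ are $|x-y|^2$ and $|x-y^*|^2$. Since
$\Gamma$ solves the flat problem exactly, the Dirac masses cancel and each
numerator gains one order. Using $D=D^*$ for $x\in\pa M$, we get, up to smooth terms,
\[
P^4_g\Omega=\frac{N}{D^4}+\frac{N^*}{(D^*)^4},\qquad
\pa_n\Omega=\frac{N_1}{D^*},\qquad P^3_g\Omega=\frac{N_3}{(D^*)^3}.
\]
Here $N$ vanishes to order $5$ on the diagonal, and $N^*,N_1,N_3$ vanish to
orders $5,2,4$ on $\Sigma$. Extend $N_1,N_3$ to $x\in M$, constant along normals.
The first expression, three derivatives of the second and one derivative of the
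third are then $O(d(x,y)^{-3})$. They are therefore bounded in $L^r$ for
$1<r<4/3$, uniformly in $y$. The mean
$\overline{\Omega(\cdot,y)}=\overline{\ln(DD^*)(\cdot,y)}$ is bounded too. All
these bounds persist for the $z$-derivatives of the pulled back data.

By the $L^r$ theory of elliptic boundary problems \cite{ADN} and
\eqref{standing}, the operator
\[
u\mapsto(P^4_gu,\pa_nu,P^3_gu,\bar u),\qquad
W^{4,r}(M)\to L^r(M)\times W^{3-1/r,r}(\pa M)\times W^{1-1/r,r}(\pa M)\times\R,
\]
is injective and Fredholm. Its pull back depends smoothly on $z$, and so has a
smooth left inverse locally in $z$. Hence the $z$-derivatives of
$\Omega(\psi_z\cdot,\psi_zy)$ are bounded in $W^{4,r}\subset C^{4-4/r}$,
uniformly in $y$. Symmetry gives the same bound in the other variable.
\end{proof}

In particular $G$ is bounded below, $H(a,a)$ is smooth on $\mathring M$ and on
$\pa M$, and in the chart at $a$
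\begin{equation}\label{rough}
G(x,y)=\Gamma(x,y)+H(a,a)+O\big((|x|+|y|)^\alpha\big).
\end{equation}
For a vector field $X$ tangent to $\pa M$, with flow $\phi_t$, write
$XF(x,y)=\frac d{dt}F(\phi_tx,\phi_ty)|_{t=0}$. If $X=x\cdot\pa_x$ near the
origin of the chart at $a$, Taylor's formula gives
\begin{equation}\label{dilation}
X\ln(DD^*)=\frac4{m(a)}+O(|x|+|y|).
\end{equation}
The next lemma is the inequality of Brezis and Merle \cite{BM}.

\begin{lem}\label{BM}
Let $\nu_0$ be a finite positive measure with $\nu_0\{a\}<m(a)$. There are $r>1$
and a neighborhood $V$ of $a$ such that $\int_Ve^{rG\nu}$ is bounded for positive
measures $\nu$ weakly close to $\nu_0$.
\end{lem}

\begin{proof}
Choose $r>1$, $\lambda$ and a small closed ball $V'$ about $a$ with
$r\nu_0(V')<\lambda<m(a)$. Let $V$ be a smaller ball. For $x\in V$ we have
$G(x,y)\le C-\frac4{m(a)}\ln d(x,y)$ on $V'$, and $G(x,y)\le C$ elsewhere. By
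Jensen's inequality, $e^{rG\nu(x)}$ is at most $C$ times an average over $y$ of
$d(x,y)^{-4\lambda/m(a)}$. This is integrable in $x$.
\end{proof}

\subsection{The functional and the free energy}

Let $\cH=\{v\in W^{2,2}(M):\pa_nv=0,\ \bar v=0\}$, which we also regard as a space
of functions modulo constants. Put $\sP(u,v)=\langle P^{4,3}_gu,v\rangle/32\pi^2$,
so that $\sP(2G\mu,v)=\int v\mu$ for $\mu\in L^2$ and $v\in\cH$. There is a
$\sP$-orthogonal splitting $\cH=\cH^+\oplus\cH^-$, where $\cH^-$ consists of
smooth functions and has finite dimension $\bar k$. We norm $\cH$ by $\pm\sP$ on
$\cH^\pm$. For $\rho>0$ set
\[
J_\rho(w)=\frac12\sP(w,w)-\rho\ln\int Ke^w,\qquad
\cE(\mu)=\int\mu\ln\frac\mu K-\int\mu\,G\mu .
\]
By Trudinger's inequality, $w\mapsto e^w$ is smooth from $\cH$ to $L^2$ and
bounded on bounded sets. The critical points of $J_\rho$ are the solutions of
\begin{equation}\label{mf}
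w=2G\mu,\qquad \mu=\rho\,\frac{Ke^w}{\int Ke^w}.
\end{equation}
They are smooth, and for $\rho=k$ the function $w/4$ plus a suitable constant
solves \eqref{bvp}. Equation \eqref{mf} also says that the \emph{free energy}
$\cE$ is stationary at $\mu$ among densities of mass $\rho$.

Let $v_{a,\d}$ be the mean of $v$ on the ball $B(a,\d)$. Since
$W^{2,2}\subset W^{1,4}\subset BMO$, the John--Nirenberg inequality on the balls
$B(a,2^j\d)$ gives constants, independent of $a$ and $\d$, such that
\begin{equation}\label{JN}
\int e^{c|v-v_{a,\d}|}\;\d^{-4}\big(1+d(a,\cdot)/\d\big)^{-7}\le C
\qquad\text{for }\|v\|\le1 .
\end{equation}

\subsection{The bubbles}

Given a configuration $A^0$, partition $M$ into pieces $M_i$, each a neighborhood
of $a^0_i$. For $A$ near $A^0$, a radial cut-off of the changes of chart gives
diffeomorphisms $\psi_A$ of $M$, smooth in $A$. They are the identity outside
small balls, and near $a_i^0$ they carry the chart at $a_i^0$ to the chart at
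$a_i$. They preserve the condition $\pa_nv=0$, because in a Fermi chart only $x'$
is moved and the cut-off is even in $x_4$.

Extend the function $|x|$ and the volume form $dx$ from a neighborhood of $a_i^0$
to $M$, smooth and positive away from $a_i^0$. Transport them by $\psi_A$, and
call the results $r_i$ and $dx$. The bubble $\beta_i$ of scale $\d_i$ is the
probability measure on $M_i$ proportional to $(\d_i^2+r_i^2)^{-4}dx$. Near $a_i$,
\begin{equation}\label{bubble}
m_i\beta_i=\big(1+O(\d_i^4)\big)\frac{12}{\pi^2}\,\frac{\d_i^4\,dx}{(\d_i^2+|x|^2)^4}.
\end{equation}

\section{Blow up analysis and deformation lemma}

\subsection{Quantization and profile}

\begin{pro}\label{blowup}
Let $(w_n,\mu_n)$ solve \eqref{mf} with data $\rho_n\to\rho>0$ and smooth
$K_n\to K_\infty>0$ in $C^1$. Suppose that $\|w_n\|\to\infty$. Along a
subsequence, $\mu_n\rightharpoonup\sum m_i[a_i^0]$ for a configuration $A^0$; in
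particular $\rho$ is an integer. Moreover there are bubbles with $A_n\to A^0$ and
$\d_{i,n}\to0$ such that
\[
\Big\|w_n-2G\sum_i\mu_n(M_i)\,\beta_{i,n}\Big\|\to0 .
\]
\end{pro}

\begin{proof}
\emph{Step 1: the limit is atomic.} We may assume that $\mu_n\rightharpoonup\mu$
and that $w_n\to2G\mu$ in $L^1$ and almost everywhere. Then
$\int K_ne^{w_n}\ge c>0$. If $\mu\{a\}<m(a)/2$, Lemma \ref{BM} bounds $\mu_n$ in
some $L^r$, $r>1$, near $a$. It follows that $w_n$ and $\mu_n$ are bounded near
$a$. So every atom of $\mu$ has mass at least $m(a)/2$, and $w_n$ is locally
bounded away from the atoms. There is at least one atom, since
$\|w_n\|\to\infty$. Near it $e^{2G\mu}\ge c\,d(a,\cdot)^{-4}$, so Fatou's lemma
gives $\int K_ne^{w_n}\to\infty$. Hence $\mu_n\to0$ locally uniformly away from
the atoms.

\emph{Step 2: the masses.} Let $a$ be an atom. Take $X=x\cdot\pa_x$ near $a$, cut
off so that it vanishes near the other atoms. The free energy is stationary at
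$\mu_n$ along the push forward by the flow of $X$, which gives
\[
\int(\operatorname{div}X+X\ln K_n)\,\mu_n+\iint XG\;\mu_n\otimes\mu_n=0 .
\]
By Lemma \ref{green}, $XG$ is bounded, and $X\Omega$ is continuous. The latter
vanishes at $(a,a)$ because the flow fixes $a$. By \eqref{dilation}, $XG$ tends
to $-4/m(a)$ at $(a,a)$. It tends to $0$ at every other pair of atoms. In the
limit $4\mu\{a\}=4\mu\{a\}^2/m(a)$, that is, $\mu\{a\}=m(a)$.

\emph{Step 3: the profile.} Let $x_n\to a_i^0$ maximize $\mu_n$ on $M_i$, and put
$\epsilon_n=\mu_n(x_n)^{-1/4}\to0$. We have
\begin{equation}\label{rep}
\ln\frac{\mu_n(x)}{\mu_n(x_n)}=\ln\frac{K_n(x)}{K_n(x_n)}
+2\int\big(G(x,z)-G(x_n,z)\big)\,d\mu_n(z).
\end{equation}
Take $x=x_n+\epsilon_ny$ in the chart at $a^0_i$, with $y$ bounded, and call the
left side $\ln f_n(y)\le0$. The terms $K_n$ and $\Omega$ contribute $o(1)$. We
have $|\nabla\ln D|\le CD^{-1/2}$ and $|\nabla\ln D^*|\le C(D^*)^{-1/2}$. So the
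remaining contribution is uniformly Lipschitz in $y$, and its part from
$d(z,x_n)>\Lambda\epsilon_n$ is $O(|y|/\Lambda)$. A subsequence of $f_n$ therefore
converges locally uniformly, on $\R^4$ or on a half-space. In the second case
extend the limit by even reflection. In both cases the limit $f$ is integrable,
$\ln f$ is Lipschitz, and
\[
\ln f(y)=4\int_{\R^4}\ln\frac{|z|}{|y-z|}\,f(z)\,dz .
\]
Lin's theorem \cite[Theorem 1.1]{Lin} states, after a change of normalization,
that a solution of $\Delta^2\ln f=32\pi^2f$ on $\R^4$ with $f\in L^1$ and
$\ln f=o(|y|^2)$ has the form $\frac{12}{\pi^2}\d^4(\d^2+|y-y_0|^2)^{-4}$. Its
mass is $2$. If $m_i=1$, we must therefore be in the half-space case, and $y_0$
lies on the boundary by evenness. In either case the profile carries the whole
mass $m_i$. So there is a bubble with $\d_{i,n}\asymp\epsilon_n$, centered within
$O(\epsilon_n)$ of $x_n$, such that
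$\nu_n=\mu_n|_{M_i}-\mu_n(M_i)\beta_{i,n}$ tends to $0$ in $L^1$.

\emph{Step 4: the norm.} Fix $\Lambda$ so large that, for large $n$, the ball
$B(x_n,\Lambda\epsilon_n)$ has mass at least $m_i-\frac1{24}$ and the rest of
$M_i$ has mass at most $\frac1{12}$. Let $x$ lie in a small fixed neighborhood of
$a_i^0$, with $d=d(x,x_n)\ge2\Lambda\epsilon_n$. The integrand in \eqref{rep} is
at most $C-\frac4{m_i}\ln(d/\epsilon_n)$ on this ball. On the rest of $M_i$ it is
at most
\[
C+4\ln\Big(1+\frac d{d(x,z)}\Big)\le
C+4\ln\frac d{\epsilon_n}+4\ln^+\frac{\epsilon_n}{d(x,z)},
\]
and it is bounded outside $M_i$. The last term has bounded integral because
$\mu_n\le\epsilon_n^{-4}$ on $M_i$. Hence
$\mu_n\le C\epsilon_n^{-4}(1+d/\epsilon_n)^{-7}$. This extends to all of $M_i$,
since $w_n$ is bounded away from the atoms. As $\nu_n$ has mass zero,
\eqref{JN} and the Cauchy--Schwarz inequality give
$|\int v\nu_n|\le C\|\nu_n\|_{L^1}^{1/2}\|v\|$. Thus $\|G\nu_n\|\to0$.
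\end{proof}

\subsection{Deformation away from resonance}

Fix $\rho\notin\mathbb N$. For $w\in\cH^+$ and $\theta$ near $1$, put
\[
V(w)=\min_{\varphi\in\cH^-}\Big(\frac12\|\varphi\|^2+\rho\ln\int Ke^{w+\varphi}\Big),
\qquad F_\theta(w)=\frac\theta2\|w\|^2-V(w).
\]
The expression being minimized is uniformly convex in $\varphi$. Its minimizer is
the $\cH^-$ component of $2G\mu$, where $\mu$ is the multiple of $Ke^{w+\varphi}$
of mass $\rho$. This minimizer is smooth in $w$ and uniformly bounded. Hence
$V=\rho\ln\int e^w+O(1)$. The gradient $\nabla V$ is the $\cH^+$ component of
$2G\mu$, so it is a compact map. The critical points of $F_1$ correspond to those
of $J_\rho$, with the same nullity and with index lower by $\bar k$.

\begin{lem}\label{deform}
{\rm(i)} For $\theta\le1$ near $1$ and $L'\ge L$ large, the inclusion
$\{F_1<-L'\}\subset\{F_\theta<-L\}$ is a weak homotopy equivalence.

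{\rm(ii)} If the critical points of $J_\rho$ are nondegenerate, then they are
finite in number and, for $L$ large,
\[
\sum_{J_\rho'(w)=0}t^{\,\mathrm{ind}(w)-\bar k}=\pp(\{F_1<-L\})+(1+t)\sum_in_it^i,
\qquad n_i\in\mathbb N .
\]
\end{lem}

\begin{proof}
Choose $\Theta=[\theta_-,\theta_+]$, with $1$ in its interior, such that
$\rho/\theta\notin\mathbb N$ for $\theta\in\Theta$. If $w$ is critical for
$F_\theta$, then $w+\varphi/\theta$ solves \eqref{mf} with data $\rho/\theta$ and
$Ke^{(1-1/\theta)\varphi}$. By Proposition \ref{blowup}, all these critical points
lie in a ball $\|w\|<r$.

For $\|w\|\ge r$ let $\theta_*(w)\in\Theta$ minimize $\|\nabla F_\theta(w)\|$. Let
$\theta(w)$ equal $1$ for $\|w\|\le r$ and $\theta_*(w)$ for $\|w\|\ge r+1$,
interpolating linearly in $\|w\|$ between these values. The field
$Z(w)=\theta(w)w-\nabla V(w)$ is locally Lipschitz. Its zeros are the critical
points of $F_1$, and bounded sequences with $Z\to0$ are precompact. Since
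$\nabla F_\theta$ is affine in $\theta$, the nearest point property gives
\[
\langle Z,\nabla F_1\rangle\ge\|Z\|^2\ \text{ everywhere},\qquad
\langle Z,\nabla F_\theta\rangle\ge\|Z\|^2\ \text{ for }\theta\in\Theta,\ \|w\|\ge r+1 .
\]
Consider the flow of $-Z/(1+\|Z\|)$. Along an orbit, $F_1$ decreases and
$F_{\theta_+}=F_1+\frac{\theta_+-1}2\|w\|^2$ stays bounded above. So either
$F_1\to-\infty$, or the orbit is bounded and accumulates at a critical point.

An inclusion of forward invariant open sets is a weak equivalence as soon as every
orbit of the larger set enters the smaller one, because compact sets then enter
in finite time. For $L$ large the sets in (i) avoid the ball $\|w\|\le r+1$, and
(i) follows.

In (ii) the critical set is compact and discrete, hence finite. Let $c$ be a
critical value of $F_1$, and let $c'\le\infty$ be the next one. Take a radial bump
function $\chi$ in Morse charts at the critical points of level $c$, equal to $1$
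near them. For small $\gamma>0$, the function $F_1-\gamma\chi$ still decreases
along the flow, so $\{F_1-\gamma\chi<c\}\subset\{F_1<c'\}$ is a weak equivalence.
Excise the complement of the charts and contract the positive variables. This
shows that $H_*(\{F_1<c'\},\{F_1<c\})$ has one generator for each critical point
at level $c$, in the degree of its index. The Morse relations for the pair
$(\cH^+,\{F_1<-L\})$ follow by subadditivity, and they are (ii) because $\cH^+$ is
contractible.
\end{proof}

\section{A Morse lemma at infinity}

In this section $A^0$ is a configuration of weight $k$, $\cF=\cF_{p,q}$, and
$\rho=k-\e$ with $\e>0$. We put $\sigma=1$ if $q>0$ and $\sigma=2$ if $q=0$.

\begin{pro}\label{count}
Assume $(ND)$. Solutions of \eqref{mf} with $\e_n\to0$ and
$\mu_n\rightharpoonup\sum m_i[a_i^0]$ exist only if $A^0\in\cF_\infty$. If
$A^0\in\cF_\infty$, there is a family of such solutions, defined for all small
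$\e$, and every such sequence eventually belongs to it. These solutions are
nondegenerate, of index $i_\infty(A^0)+\bar k$.
\end{pro}

\subsection{Finite-dimensional reduction}

Our parameters are $\xi=(A,s,\tau)$, with $A$ near $A^0$, all $s_i$ large and
$\tau$ small. Put
\[
\d_i=\cF_i^A(a_i)^{1/4}e^{-s_i},\quad \d=\max_i\d_i,\quad t_i=m_i+\tau_i,\quad
\nu_\xi=\sum_it_i\beta_i,\quad W_\xi=2G\nu_\xi .
\]
Consider the functions $(\d_i^2-r_i^2)/(\d_i^2+r_i^2)$ and
$2\d_ix_j/(\d_i^2+r_i^2)$. Here $x_j$ is cut off outside the chart, and $j\le4$ or
$j\le3$ according as $a_i$ is an interior or a boundary point. Subtract their
means and orthonormalize them in $L^2(\beta_i)$. Call the results $Y_{ij}$.

Let $\nu=\sum m_i\beta_i$, and let $E\subset L^2(\nu)$ consist of the functions
with mean zero on each $M_i$. Write $E=E_1\oplus E_2$ orthogonally, where $E_1$ is
spanned by the $Y_{ij}$.

\begin{lem}\label{spectrum}
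As $\d\to0$, the compression to $E$ of $f\mapsto2G(f\nu)$ differs by $o(1)$ in
norm from an operator that is the identity on $E_1$ and acts on $E_2$ with norm at
most $1/5$.
\end{lem}

\begin{proof}
On each $M_i\times M_j$ we may change the kernel by functions of one variable.
For $i\ne j$, $G-G(a_i,a_j)\to0$ in $L^2(\beta_i\otimes\beta_j)$. For $i=j$, use
\eqref{rough}, rescale by $\d_i$ and project stereographically. The block
converges, in Hilbert--Schmidt norm, to the operator with kernel $-4\ln|x-y|$ on
$S^4$ with its uniform measure of mass $2$. At a boundary point this operator is
restricted to even functions. It is $24$ times the inverse of the Paneitz
operator of $S^4$, so on harmonics of degree $l\ge1$ it equals
$24/(l(l+1)(l+2)(l+3))$. The $Y_{ij}$ tend to the harmonics of degree one.
\end{proof}

We avoid constraints on $w$ by treating $\xi$ as an additional unknown. Let
$c_{ij}(v)=\int vY_{ij}\beta_i$ and
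\[
\hat J(w,\xi)=\frac12\sP(w,w)+\sum_it_i\ln\frac{t_i}{\int_{M_i}Ke^w}
+\frac12\sum_{i,j}m_i\,c_{ij}(w-W_\xi)^2 .
\]
Critical points in $\xi$ are always taken on the hyperplane $\sum\tau_i=-\e$.

\begin{lem}\label{gauge}
If $(w,\xi)$ is a critical point of $\hat J$ and $\|w-W_\xi\|+|\tau|+\d$ is small,
then $w$ is a critical point of $J_\rho$ with the same index and nullity.
Conversely, along a subsequence, a sequence as in Proposition \ref{count} comes
from critical points $(w_n,\xi_n)$ with $A_n\to A^0$ and
$\|w_n-W_{\xi_n}\|+|\tau_n|+\d_n\to0$.
\end{lem}

\begin{proof}
Fix $w$ and $\tau$. Let $\pa$ be one of the derivatives $\d_i\pa_{a_i}$,
$\d_i\pa_{\d_i}$, taken in the variables $(a_i,\d_i)$. By \eqref{bubble},
$\pa\beta_i=(\pm\frac4{\sqrt5}Y_{ij}+o(1))\beta_i$ uniformly, for the
corresponding $j$. The measures $\pa\beta_i$ and $\pa(Y_{ij}\beta_i)$ have mass
zero and are $O(\beta_i)$. So \eqref{JN} gives $\|\pa W_\xi\|\le C$. Together with
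Lemma \ref{spectrum}, it also shows that the Jacobian of
$c=(c_{ij}(w-W_\xi))$ in these scaled variables is
\[
\operatorname{diag}\big(\pm\tfrac4{\sqrt5}\big)+O(\|w-W_\xi\|+|\tau|)+o(1).
\]
Hence $(w,\tau,c)$ are local coordinates. In them,
\[
\hat J=J_\rho(w)+\rho\ln\rho+\sum_it_i\ln\frac{t_i}{\mu(M_i)}
+\frac12\sum_{i,j}m_ic_{ij}^2,\qquad \mu=\rho\frac{Ke^w}{\int Ke^w}.
\]
The last two sums have a single critical point in $(\tau,c)$, namely
$t_i=\mu(M_i)$, $c=0$. It is a nondegenerate minimum with value $0$. This proves
the first claim. The parameters given by Proposition \ref{blowup} have
$t_i=\mu_n(M_i)$ and $c=o(1)$. By the inverse function theorem, a change of size
$o(1)$ in the scaled variables makes $c=0$.
\end{proof}

On $M_i$ put $\eta_i=W_\xi+\ln(K/\beta_i)$, and let
$\Lambda_i(f)=\ln\int e^f\beta_i-\int f\beta_i$, which ignores constants. We have
$\int_{M_i}Ke^{W_\xi+v}=\int e^{v+\eta_i}\beta_i$ and
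$\sP(W_\xi,v)=\int v\nu_\xi$. This gives the exact identity
\begin{equation}\label{identity}
\begin{gathered}
\hat J(W_\xi+v,\xi)=\cE(\nu_\xi)+\cR(v,\xi),\\
\cR(v,\xi)=\frac12\sP(v,v)-\sum_it_i\Lambda_i(v+\eta_i)+\frac12\sum_{i,j}m_ic_{ij}(v)^2 .
\end{gathered}
\end{equation}
Call a function \emph{tame} if it is bounded together with its derivatives of
every order. Write $\cO_j$ for a function of $(A,s)$ which is $O(\d^{j-})$
together with all its derivatives. On a unit cube in $s$, the number $\d$ varies
by a bounded factor. So the interpolation inequality
$\|f\|_{C^l}\le C\|f\|_{C^0}^{1-l/N}\|f\|_{C^N}^{l/N}$, with $N$ large, shows that
\begin{equation}\label{interp}
\text{a tame function of $(A,s)$ which is $O(\d^{j-})$ is $\cO_j$.}
\end{equation}

\begin{lem}\label{reduction}
For $|\tau|+\d$ small, $\cR(\cdot,\xi)$ has a unique critical point $v(\xi)$ in a
fixed small ball. It is nondegenerate, has index $\bar k$, and tends to $0$ with
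$|\tau|+\d$. The reduced function $\Phi(\xi)=\hat J(W_\xi+v(\xi),\xi)$ satisfies
\begin{equation}\label{Phi}
\Phi=c_0+c_1\sum_i\tau_i-4\sum_i\Big(\tau_i+\frac{\tau_i^2}{m_i}\Big)s_i
-2\cF(A)+\Psi(A,s)+\tau\cdot\cO_1+\sum_{i,j}\tau_i\tau_j\Psi_{ij}(\xi),
\end{equation}
where $c_0,c_1$ are constants, the $\Psi_{ij}$ are tame, and $\Psi=\cO_\sigma$.
If $A^0$ is critical for $\cF$, then
\begin{equation}\label{Psi}
\Psi=-\sum_i\omega_ie^{-\sigma s_i}+\cO_{\sigma+1}+(A-A^0)\cdot\cO_\sigma ,
\end{equation}
with constants $\omega_i$ whose sum $\omega$ is a positive multiple of $\cL_K(A^0)$.
\end{lem}

\begin{proof}
Pull everything back by $\psi_A$, which does not change critical values in $v$.
Then $\sP$ becomes a smooth family of bounded forms. The $Y_{ij}$ have bounded
derivatives in $\xi$, and every derivative of $\beta_i$ is $O(\beta_i)$. Put
$\ell_i=\ln(2+r_i/\d_i)$. By Lemma \ref{energy}(i) and (ii), modulo constants,
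$\eta_i$ is $O(1+|\tau|\ell_i)$ and its derivatives are $O(\ell_i)$. For small $v$
and $\tau$, \eqref{JN} therefore bounds $\int e^{2|v+\eta_i|}\beta_i$ once the
mean is subtracted. It bounds all centered moments of unit vectors of $\cH$, and
the moments of $\ell_i$ are bounded as well. By H\"older's inequality, $\cR$ is
tame in $(v,\xi)$.

Now let $\tau=0$, so that $\eta_i$ is bounded modulo constants. Put
$\eta_*^2=\sum\operatorname{Var}_{\beta_i}\eta_i$. Taylor's formula gives, at $v=0$,
\[
\cR=O(\eta_*^2),\qquad \pa_v\cR,\ \pa_\tau\cR=O(\eta_*),\qquad
\pa_v^2\cR=\sP-\Pi^*\Pi+O(\eta_*),
\]
where $\Pi:\cH\to E_2$ is the projection in $L^2(\nu)$. It is uniformly bounded by
\eqref{JN}. Lemma \ref{spectrum} gives $\|\Pi\sP^{-1}\Pi^*\|\le\frac14$. So for
$0\le\theta\le1$ the operator $\sP-\theta\Pi^*\Pi$ has the uniformly bounded inverse
\[
\sP^{-1}+\theta\,\sP^{-1}\Pi^*\big(1-\theta\,\Pi\sP^{-1}\Pi^*\big)^{-1}\Pi\sP^{-1},
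\]
and its index is constantly $\bar k$. The implicit function theorem now gives
$v(\xi)$ and shows that $\cR(v(\xi),\xi)$ is tame. At $\tau=0$ we have
$v(\xi)=O(\eta_*)$, so this function is $O(\eta_*^2)$ and its $\tau$-gradient is
$O(\eta_*)$.

By Lemma \ref{energy}(ii), $\eta_*=O(\d^{1-})$, and $\eta_*=O(\d^{2-})$ if $q=0$
and $A$ is critical. Expand $\Phi$ to second order in $\tau$, and apply
\eqref{identity}, Lemma \ref{energy}(i) and (iii), and \eqref{interp}. This gives
\eqref{Phi}. Applying \eqref{interp} in $s$ alone gives \eqref{Psi} at $A=A^0$.
The general case follows by integrating $\pa_A\Psi=\cO_\sigma$.
\end{proof}

\subsection{Critical points of the reduced function}

\begin{proof}[Proof of Proposition \ref{count}]
By Lemmas \ref{gauge} and \ref{reduction}, it suffices to study critical points of
$\Phi$ with $A\to A^0$, $\tau\to0$ and $\d\to0$. The corresponding solutions do
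concentrate at $A^0$, since $\mu|_{M_i}$ has mass $t_i$ and is proportional to
$e^{v+\eta_i}\beta_i$.

The equations in $s$ read $4\tau_i=\pa_{s_i}\Psi+o(|\tau|)$, so
$\tau=O(\d^{\sigma-})$. The equations in $A$ then give
$\nabla\cF(A)=O(\d^{\sigma-})$. Hence $A^0$ is critical and, by $(ND)$,
$A-A^0=O(\d^{\sigma-})$. The equations in $\tau$ say that
$(1+2\tau_i/m_i)s_i+O(\d^{1-})$ does not depend on $i$. So each $s_i$ is
$O(|\ln\d|)$, and then $s_i-s_1=O(\d^{1-})$. Summing the equations in $s$ and
using \eqref{Psi}, we obtain
\[
-4\e=(\sigma\omega+o(1))\,e^{-\sigma s_1}.
\]
As $\omega\ne0$, this forces $\omega<0$, that is, $A^0\in\cF_\infty$. It also
gives $\e\asymp\d^\sigma$.

Suppose now that $A^0\in\cF_\infty$, and change variables by
\[
A=A^0+\e^{1/2}\zeta,\qquad s_1=z-\frac{\ln\e}\sigma,\qquad
s_i=s_1+\e^{1/4}y_i,\quad \tau_i=\e^{3/4}\vartheta_i\quad(i\ge2).
\]
By the estimates above, $z$ stays bounded and $\zeta,y,\vartheta\to0$ at the
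critical points in question. We have
$\sum\tau_is_i=-\e s_1+\e\,\vartheta\cdot y$. So by \eqref{Phi} and \eqref{Psi},
up to additive constants, $\Phi/\e$ converges in $C^2_{\rm loc}$ to
\[
-\nabla^2\cF(A^0)(\zeta,\zeta)-4\,\vartheta\cdot y+\big(4z+|\omega|e^{-\sigma z}\big).
\]
This function has exactly one critical point. It is nondegenerate, of index
\[
\big(4p+3q-\mathrm{Morse}(\cF,A^0)\big)+(p+q-1)=i_\infty(A^0).
\]
Existence, uniqueness, nondegeneracy and the index pass to $\Phi$ for small $\e$.
The variable $v$ adds $\bar k$ to the index.
\end{proof}

\section{The boundary-weighted barycenters}

Triangulate $(M,\pa M)$ in a Euclidean space. The moments of degree at most $2l$
embed $B_l^\pa$ as a compact semialgebraic set, so $B_l^\pa$ is a finite
polyhedron. The same applies to $B_l(X)$ for a finite polyhedron $X$.

\subsection{The very negative sublevels}

\begin{pro}\label{low}
If $k-1<\rho<k$ and $L$ is large, then $\pp(\{F_1<-L\})=\pp(B^\pa_{k-1})$.
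\end{pro}

\begin{proof}
All cohomology has coefficients in $\Z_2$.

\emph{Step 1: passing to densities.} Let $\mathcal D\subset L^2$ be the convex set
of nonnegative densities of mass $\rho$. Fix $C\ge\max\ln(DD^*)$ and put
\[
\cE_\theta(\mu)=\int\mu\ln\mu-\frac1\theta\iint\big(C-\ln(DD^*)\big)\,\mu\otimes\mu,
\qquad X_{\theta,L}=\{\mu\in\mathcal D:\cE_\theta(\mu)<-L\}.
\]
On $\cH^+\times\mathcal D$ the function
$\frac\theta2\|w\|^2-\int w\mu+\int\mu\ln\mu$ is convex in each variable, with a
minimizer that is continuous in the other variable. So the two projections are
homotopy equivalences from its open sublevels onto those of the two partial
minima. These minima are $F_\theta+O(1)$ and $\cE_\theta+O(1)$. Bounded errors
disappear in the direct limit as $\theta\uparrow1$ and $L\to\infty$. Lemma
\ref{deform}(i) therefore gives
\[
H^*(\{F_1<-L\})\cong\varinjlim H^*(X_{\theta,L}).
\]

\emph{Step 2: the local picture.} Let $\mathcal M$ be the compact space of
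positive measures of mass $\rho$, with the weak topology, and put
\[
Y=\{\mu\in\mathcal M:\mu\{a\}\ge m(a)\text{ for some }a\}.
\]
This set is closed, because $m$ is lower semicontinuous and $\mu\{a\}$ is upper
semicontinuous in $(\mu,a)$. We claim:
\begin{itemize}
\item[(a)] each $\mu_0\notin Y$ has a neighborhood that misses some $X_{\theta,L}$ with $\theta<1$;
\item[(b)] for all $\theta<1$ and $L$, each $\mu_0\in Y$ has arbitrarily small
neighborhoods $U$ such that $U\cap X_{\theta,L}$ is weakly contractible in the $L^2$ topology.
\end{itemize}
For (a), choose $\theta<1$ with $\mu_0\{a\}<\theta m(a)$ for all $a$. By Lemma
\ref{BM} and a finite covering, $\int e^{G\mu/\theta}$ is bounded near $\mu_0$.
The inequality $\mu f\le\mu\ln\mu+e^f$, with $f=G\mu/\theta$, then bounds
$\cE_\theta$ below near $\mu_0$.

For (b), let $m_0=\mu_0\{a\}\ge m(a)$, and let $B(r)$ denote balls in the chart
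at $a$. Take a small $\gamma$, then $r_0$ with
$\mu_0(\overline{B(r_0)})<m_0+\gamma$, and then $r\ll r_0$. Define $U$ by
\[
\mu(B(r))>m_0-\gamma,\qquad \mu(\overline{B(r_0)})<m_0+\gamma,\qquad
\Big|\int f_j\,d(\mu-\mu_0)\Big|<\gamma ,
\]
for finitely many continuous $f_j$ that are constant on $B(2r)$. Functions
constant near $a$ are dense in $C(M)$, so these convex open sets form a
neighborhood basis at $\mu_0$.

Let $X=-\chi(|x|/r)\,x\cdot\pa_x$, where $\chi\ge0$ equals $1$ on $[0,1]$ and $0$
on $[2,\infty)$. Push forward by its flow preserves $U$ in positive time, and
\[
\frac d{dt}\cE_\theta=-\int(\operatorname{div}X)\,\mu
+\frac1\theta\iint X\ln(DD^*)\;\mu\otimes\mu .
\]
Both integrands are bounded independently of $r$. The second is $O(r/r_0)$ if one
of the two points lies outside $B(r_0)$. The set $B(r_0)\setminus B(r)$ has mass
at most $2\gamma$. So \eqref{dilation} gives, on $U\cap\mathcal D$,
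\[
\frac d{dt}\cE_\theta=4m_0-\frac{4m_0^2}{\theta\,m(a)}+O(\gamma+r/r_0)\le-c<0 .
\]
Thus the flow preserves $U\cap X_{\theta,L}$ and carries every compact subset of
$U\cap\mathcal D$ into it. Since $U\cap\mathcal D$ is nonempty and convex, (b) follows.

\emph{Step 3: from local to global.} We use three standard facts
\cite[Chapters II--IV]{Br}. Sheaf and singular cohomology agree on locally
contractible metric spaces, such as $X_{\theta,L}$. A continuous map
$j:X\to\mathcal M$ has a natural spectral sequence
$H^i(\mathcal M;R^lj_*\Z_2)\Rightarrow H^{i+l}(X)$, where $R^lj_*\Z_2$ has stalks
$\varinjlim_{U\ni\mu_0}H^l(j^{-1}U)$. Finally, cohomology of a compact Hausdorff
space commutes with direct limits of sheaves.

Apply these facts to the inclusions $j:X_{\theta,L}\to\mathcal M$. By (a) and (b),
the limit of the sheaves $R^lj_*\Z_2$ vanishes for $l>0$. For $l=0$ it is the
constant sheaf on $Y$, extended by zero. Hence
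$\varinjlim H^*(X_{\theta,L})\cong\check H^*(Y)$.

\emph{Step 4: the barycenters.} If $k=1$, both $Y$ and $B_0^\pa$ are empty.
Otherwise let
\[
\mathcal Z=\{(\pi,\mu)\in B^\pa_{k-1}\times Y:\ \mu\{a\}\ge m(a)
\text{ for all }a\in\operatorname{supp}\pi\}.
\]
This set is compact, by the same semicontinuity as before. Its fiber over $\pi$
is convex, and it is nonempty because $k-1<\rho$. For $\mu\in Y$, the points with
$\mu\{a\}\ge m(a)$ have total weight at most $\rho<k$. So the fiber over $\mu$ is
the full simplex on these points. The Vietoris--Begle theorem
\cite[Theorem 6.9.15]{Sp} states that a continuous surjection of compact
Hausdorff spaces with acyclic fibers is an isomorphism on \v Cech cohomology.
Hence $\check H^*(Y)\cong\check H^*(\mathcal Z)\cong H^*(B_{k-1}^\pa)$.
\end{proof}

\subsection{The homology of $B_l^\pa$}

\begin{proof}[Proof of Theorem \ref{homology}]
Let $S_p(X)$ be the space of positive measures consisting of exactly $p$ atoms in
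$X$. Let $P_c$ denote the Poincar\'e polynomial of compactly supported cohomology.
As observed in \cite{KK,AKN}, $B_{l-1}^\pa$ contracts in $B_l^\pa$, along segments
to a boundary Dirac mass. So $(B_l^\pa\setminus B_{l-1}^\pa)\times(0,\infty)$ has
$P_c=\pp(B_l^\pa)+t\,\pp(B_{l-1}^\pa)$.

The weight drops whenever atoms merge, vanish or reach $\pa M$. Hence this space
is the topological disjoint union of the products
$S_p(\mathring M)\times S_q(\pa M)$ with $2p+q=l$. By the K\"unneth formula,
\[
(1+tz)\sum_l\pp(B_l^\pa)z^l=\sum_pP_c(S_p(\mathring M))z^{2p}\;\sum_qP_c(S_q(\pa M))z^q .
\]
The same argument on $\pa M$ shows that the last factor is
$(1+tz)\sum_q\pp(B_q(\pa M))z^q$.

For $p\ge1$, consider the elements of $B_p(M/\pa M)$ with fewer than $p$ atoms
away from the base point. They form a closed star-shaped set. Its complement,
multiplied by $(0,\infty)$, is $S_p(\mathring M)$. Thus
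$P_c(S_p(\mathring M))=\pp(B_p(M/\pa M))$. Cancelling $1+tz$ gives the theorem.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{bvp} has no solution. Consider sequences of solutions of
\eqref{mf} with $\rho_n<k$ and $\rho_n\to k$. Each has $\|w_n\|\to\infty$, since a
bounded subsequence would converge to a critical point of $J_k$. By Propositions
\ref{blowup} and \ref{count}, the weak limit points of the $\mu_n$, over all such
sequences, are exactly the measures $\sum m_i[a_i]$ with $A\in\cF_\infty$.

This set of limit points is compact, by a diagonal argument. Weak convergence
within it is convergence of configurations with $(p,q)$ eventually constant,
because the limit has mass $2$ at interior atoms and mass $1$ at boundary atoms.
By $(ND)$ the set is discrete. So $\cF_\infty$ is finite.

Proposition \ref{count} now shows that, for $\rho<k$ close to $k$, the functional
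$J_\rho$ has exactly one critical point for each $A\in\cF_\infty$ and no others.
These points are nondegenerate, of index $i_\infty(A)+\bar k$. Lemma
\ref{deform}(ii) and Proposition \ref{low} give
\[
\sum_{A\in\cF_\infty}t^{i_\infty(A)}=\pp(B_{k-1}^\pa)+(1+t)\sum_in_it^i,\qquad n_i\ge0 .
\]
Since $i_\infty\le4k-1$, we have $n_i=0$ for $i\ge4k-1$. This is \eqref{system}.
\end{proof}

\section{Appendix}

Below, $c$ denotes constants that depend only on the weight of the point
considered, and all estimates are uniform for $A$ near $A^0$. Replacing a bubble
of scale $\d$ by its Euclidean model in \eqref{bubble} costs $O(\d^{4-})$. For
that model, $\int|x|^2\beta=2\d^2$, and $\int x_4\beta=\d/2$ in the boundary case.
Moreover
\begin{equation}\label{potential}
2m(a)\int\Gamma(x,y)\,d\beta(y)=-4\ln(\d^2+|x|^2),
\end{equation}
since both sides have the same bilaplacian and their difference vanishes at infinity.

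\subsection{Bubble estimates}

\begin{lem}\label{self}
Let $\beta$ be a bubble of scale $\d$ at $a$.

{\rm(i)} If $a\in\mathring M$, then $H(a,\cdot)$ is $C^{2,\alpha}$ near $a$. With
$\nabla H$ and $\Delta H$ denoting its derivatives at $a$, we have
$\nabla_a(H(a,a))=2\nabla H$ and
\begin{gather*}
G(x,y)=\Gamma(x,y)+H(a,a)+\nabla H\cdot(x+y)+O\big((|x|+|y|)^2\big),\\
\int\beta\,G\beta=-2\ln\d+c+H(a,a)+\tfrac12\d^2\Delta H+O(\d^{3-}).
\end{gather*}

{\rm(ii)} If $a\in\pa M$, then $\int\beta\,G\beta=-4\ln\d+c+H(a,a)+O(\d^{2-})$.
\end{lem}

\begin{proof}
(i) Work in the chart at $a$, with $d=d_{g_a}$ and $\Omega_a=G+\ln d^2$. Recall
that $P^4_{g_a}=e^{-4u_a}P^4_g$. In normal coordinates at the pole, radial
functions satisfy $\Delta=\Delta_{\R^4}+(\pa_r\ln\sqrt{\det g_a})\pa_r$. It
follows that $P^4_{g_a}\Omega_a(x,\cdot)=O(d^{-2})$, and that this improves to
$O(d^{-1})$ at $x=0$, where the Ricci tensor vanishes. As in Lemma \ref{green},
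the first bound persists when both variables are translated and we differentiate
in the translation.

By interior $L^r$ estimates, $x\mapsto\Omega_a(x,x+\cdot)$ is smooth with values
in $C^{1,\alpha}$, and its value at $x=0$ lies in $C^{2,\alpha}$. Taylor's formula,
first in $x$ and then in $y-x$, gives
\[
\Omega_a(x,y)=\mathsf T(x,y)+O\big((|x|+|y|)^{2+\alpha}\big)
\]
with a polynomial $\mathsf T$ of degree two. This polynomial is symmetric, and
$\mathsf T(0,\cdot)$ is the Taylor polynomial of $H(a,\cdot)$. Also
\[
\ln d(x,y)^2=\ln|x-y|^2-\frac{Rm(x,y,y,x)}{3|x-y|^2}+O\big((|x|+|y|)^3\big),
\]
where $Rm$ is the curvature tensor of $g_a$ at $a$. Together with
$\Omega_a(x,x)=H(x,x)+2u_a(x)$, these formulas give the first two identities.

Now integrate against $\beta\otimes\beta$. The curvature term contributes nothing,
because the $O(4)$-average of $Rm$ is a multiple of $R_{g_a}(a)=0$. The polynomial
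contributes $H(a,a)+2\cdot\frac14\d^2\Delta H$.

(ii) Let $U=-2\chi(|x|)\ln(\d^2+|x|^2)$, with a fixed cut-off $\chi$ equal to $1$
near $0$. Define a signed measure $f$, of mass $-1$, by
\[
16\pi^2(\beta+f)=P^4_gU\,dV_g+2P^3_gU\,dS_g .
\]
Then $G(\beta+f)=U-\bar U$, and therefore
\begin{equation}\label{four}
\int\beta\,G\beta=\int U\beta-2\bar U-\int Uf+\int f\,Gf .
\end{equation}
Put $\varrho=\d+|x|$, and let a dot denote $\d\pa_\d$. The flat part of the
operators produces $\beta$. So $f$ has density $O(\varrho^{-3})$ in $M$ and
$O(\varrho^{-2})$ on $\pa M$. The terms of these orders are linear in $L_g(a)$,
and all other terms are smaller by a factor $\varrho$. Averaging over $O(3)$,
acting on $x'$, replaces $L_g(a)$ by its trace part, which is zero. Hence the
average of $f$ gains a factor $\varrho$. The corresponding bounds for $\dot f$
have an extra factor $\d^2\varrho^{-2}$, and $\dot U=O(\d^2\varrho^{-2})$.

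Since $U$ is $O(3)$-invariant, the dots of the first three terms in \eqref{four}
are $-4+O(\d^{2-})$, $O(\d^2)$ and $O(\d^{2-})$. Next, $Gf$ is bounded in
$C^\alpha$. This follows from Lemma \ref{green} and the bound
$\int d(x,y)^{-\alpha}d|f|(y)\le C$, valid for all $x$. As $\dot f$ has mass zero,
the dot of the last term is
\[
2\int\big(Gf-Gf(a)\big)\dot f
=O\Big(\d^2\int_{\R^4}\varrho^{\alpha-5}+\d^2\int_{\R^3}\varrho^{\alpha-4}\Big)
=O(\d^{1+\alpha}).
\]
Integrate in $\d$. The constant of integration is given by \eqref{rough}.
\end{proof}

\subsection{Energy estimates}

\begin{lem}\label{energy}
With the notation of Section 4 and $\ell_i=\ln(2+r_i/\d_i)$, the following hold.

{\rm(i)} After pull back by $\psi_A$, the function $\eta_i-(8t_i/m_i-4)s_i$ and
all its derivatives in $\xi$ are $O(\ell_i)$. The function
$\cE(\nu_\xi)+4\sum(\tau_i+\tau_i^2/m_i)s_i$ is tame.

{\rm(ii)} At $\tau=0$ we have
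$\eta_i=4s_i+\ln(\pi^2m_i/12)+O((\d+r_i)^\alpha)$. If $q=0$ and $A$ is critical
for $\cF$, the error is $O((\d+r_i)^2)$.

{\rm(iii)} At $\tau=0$ we have $\pa_{\tau_i}\cE(\nu_\xi)=c_1-4s_i+O(\d^{1-})$ and
\[
\cE(\nu_\xi)=c_0-2\cF(A)-\sum_i\omega_i(A)e^{-\sigma s_i}+O(\d^{(\sigma+1)-}).
\]
The $\omega_i$ are bounded. At a critical point of $\cF$ their sum is
$\frac12\cL_K$ if $q>0$ and $2\cL_K$ if $q=0$.
\end{lem}

\begin{proof}
(i) After pull back, every derivative of $\beta_i$ is $O(\beta_i)$. The function
$\ln(\beta_i/K)-4s_i$ and its derivatives are $O(\ell_i)$. By Lemma \ref{green},
the $A$-derivatives of the kernel are bounded. For $x\in M_i$ and $j\ne i$,
\eqref{rough} and rescaling give
\[
\int\Big|G(x,y)-\frac{4s_i}{m_i}\Big|\,d\beta_i(y)\le C\ell_i(x),\qquad
\int|G(x,y)|\,d\beta_j(y)\le C .
\]
Both claims follow, since $\int\ell_i\beta_i\le C$ and
$4t_i-4t_i^2/m_i=-4(\tau_i+\tau_i^2/m_i)$.

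(ii) By \eqref{rough} and \eqref{potential}, on $M_i$,
\[
W_\xi+\ln K=-4\ln(\d_i^2+r_i^2)+\ln\cF_i^A(a_i)+O((\d+r_i)^\alpha).
\]
Subtract $\ln\beta_i$, using \eqref{bubble} and the definition of $s_i$. If $q=0$,
Lemma \ref{self}(i) refines the error to
$\nabla\ln\cF_i^A(a_i)\cdot x+O((\d+r_i)^2)$. It also shows that
$\nabla\ln\cF_i^A(a_i)=\nabla_{a_i}\cF$.

(iii) The first formula follows from (ii), because
$\pa_{\tau_i}\cE(\nu_\xi)=1+\ln t_i-\int\eta_i\beta_i$. For the second, write
\[
\cE(\nu_\xi)=\sum_im_i\ln m_i+\sum_im_i\int\beta_i\ln\frac{\beta_i}K
-\sum_{i,j}m_im_j\int\beta_i\,G\beta_j .
\]
At a boundary point $dV_g=(1+O(|x|^2))dx$, because $H_g=0$. At an interior point
$dV_g=e^{-4u_a}(1+O(|x|^3))dx$, and $\Delta u_a(a)=R_g(a)/6$ because
$R_{g_a}(a)=0$. The moments of the bubble therefore give
\[
\int\beta_i\ln\frac{\beta_i}K=-4\ln\d_i+c-\ln K(a_i)-
\begin{cases}
\frac12\d_i\,\pa_n\ln K(a_i)+O(\d_i^2),&a_i\in\pa M,\\[2pt]
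\frac14\d_i^2\big(\Delta\ln K-\frac23R_g\big)(a_i)+O(\d_i^3),&a_i\in\mathring M .
\end{cases}
\]
For $i\ne j$, Taylor's formula and the Neumann condition give
$\int\beta_iG\beta_j=G(a_i,a_j)+O(\d^2)$. If $q=0$, the error is
$\frac14(\d_i^2\Delta_x+\d_j^2\Delta_y)G(a_i,a_j)+O(\d^3)$. The terms with $i=j$
are given by Lemma \ref{self}.

The logarithms of the $\d_i$ cancel, and the terms of order zero add up to
$c_0-2\cF(A)$. If $q>0$, we find
$\omega_i=\frac12\cF_i^A(a_i)^{1/4}\pa_n\ln K(a_i)$ for $i>p$, and $\omega_i=0$
for $i\le p$. If $q=0$, we find
\[
\omega_i=\tfrac12\,\cF_i^A(a_i)^{1/2}\big(\Delta\ln\cF_i^A-\tfrac23R_g\big)(a_i).
\]
At a critical point $\nabla\cF_i^A(a_i)=0$, so this is twice the $i$th term of
$\cL_K(A)$.
\end{proof}

\end{document}
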